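\documentclass[envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\FC}{\mathcal{FC}}
\newcommand{\Gu}{\hat G}
\newcommand{\VV}{\mathbb V}
\newcommand{\FF}{\mathbb F_3}
\newcommand{\En}{\mathcal E}
\newcommand{\parag}[1]{\paragraph{\textbf{#1}.}}
\newcounter{cthm}
\newtheorem{thm}[cthm]{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{mydef}[lem]{Definition}

\title{Almost Optimal Anonymous Graph Exploration with Binoculars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
A mobile agent with binoculars sees a ball of constant radius around its
position in an anonymous network. Chalopin, Godard and Naudin proved that, with
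radius one, such an agent can explore and halt exactly on the graphs whose clique
complex has a finite universal cover. We determine how many moves this takes.

For every radius, we identify the least number $c$ of moves after which an
Exploration algorithm can halt on a given graph. We then present one algorithm,
with no knowledge of the network, that halts on every explorable graph with $n$
vertices and $m$ edges after $(1+o(1))\,c+O(n^2m\log^4n)$ moves. For radius one,
the exponent of this quartic overhead is optimal: every deterministic algorithm
needs $n^{4-o(1)}$ moves on some simply connected graphs with
$c\le n^{2+o(1)}$. In particular, a family is explorable in polynomial time if
and only if $c$ is polynomially bounded on it.
\end{abstract}

\section{Introduction}

A mobile agent that explores a network has to visit all its nodes. If another
task is to follow, the agent must also detect that it has done so. In an
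anonymous network this is the harder part, since a node that has been visited
looks the same as a new one. An agent that has no global information, and only
sees port numbers, can halt safely on trees and on no other graph.

Chalopin, Godard and Naudin~\cite{CGN15} showed that a little more local
information changes the picture. Their agent has \emph{binoculars}, with which
it sees the edges between its neighbours. They characterized the graphs that it
can explore with halt, and gave a universal algorithm that explores all of them.
They also proved that the number of moves of such an algorithm has no computable
bound in terms of the size of the graph, and asked which networks can be
explored in a reasonable number of moves.

That worst-case bound leaves room for a universal algorithm that is slow only
where every algorithm is slow. In this paper we construct such an algorithm, and
we determine the additive price that has to be paid for universality.

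\section{Exploration with Binoculars}

\subsection{The Model}

\parag{Mobile Agents}
We work in the model of~\cite{CGN15}. A network is a finite, simple, connected
graph $G$ with $n\ge2$ vertices and $m$ edges. The edges at each vertex carry
distinct natural numbers, called \emph{ports}. The numbering is \emph{standard}
if the ports at a vertex of degree $d$ are $1,\dots,d$. Vertices have no names
and cannot be marked. The agent is a deterministic Turing machine that starts at
a vertex $v_0$, its \emph{homebase}. In one \emph{move} it leaves through a port
of its choice and learns the port by which it arrives. Time is the number of
moves; local computation is free.

\parag{Binoculars}
Fix a range $r\ge1$. At a vertex $v$ the agent sees the \emph{label} $\nu(v)$.
This is the subgraph $B(v,r)$ induced by the vertices at distance at most $r$
from $v$, with its centre and its port numbers, up to isomorphism. The case
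studied in~\cite{CGN15} is $r=1$.

\subsection{The Exploration Problem}

An \emph{Exploration algorithm} is an algorithm that never halts before it has
visited all vertices, whatever the graph, the ports and the homebase. It is
allowed to run forever. A graph is \emph{explorable} if some Exploration
algorithm halts on it. A family is \emph{explorable in $O(f(n))$ moves} if one
Exploration algorithm halts within $O(f(n))$ moves on all its members, for all
port numberings and homebases.

\subsection{Our Results}

We first find the exact cost of a single instance. We define a number
$c(G,v_0)$, which does not depend on the ports, in terms of generators of a
subgroup of a free group. It is the least number of moves with which any
Exploration algorithm halts on $(G,v_0)$ (Theorem~\ref{thm:exact}).

Our main result is a universal algorithm that almost attains this number on all
instances at once. With $c=c(G,v_0)$, it halts after
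\[
  c+O\Bigl(\frac{c}{\log(c+1)}+n^2m\log^4n\Bigr)
\]
moves (Theorem~\ref{thm:main}). This strengthens the main theorem
of~\cite{CGN15} from termination to near-optimality on every graph, and it holds
for every range $r$. For instance, the algorithm explores every planar
triangulation in $O(n^3\log^4n)$ moves.

One would like a bound of $O(c)$. We show that this is impossible, and that the
exponent $4$ of the overhead is the right one. For $r=1$, every deterministic
algorithm needs $n^{4-o(1)}$ moves on some graphs with $c\le n^{2+o(1)}$
(Theorem~\ref{thm:lower}). The two bounds give a threshold
(Corollary~\ref{cor:threshold}). For $\gamma>4$, the families explorable in
$O(n^\gamma)$ moves are exactly those on which $c=O(n^\gamma)$, and this
equivalence fails for every $1\le\gamma<4$.

\parag{Related works}
The algorithm of~\cite{CGN15} builds, by breadth-first search, the view of the
homebase to a depth larger than the size of the universal cover. The same authors later gave a
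linear algorithm for Weetman graphs, which include chordal graphs~\cite{CGN16}.
On that class their bound is better than ours. We know of no earlier result that
compares a universal algorithm with the optimum on each graph.

Given a bound on $n$, the quotient of an anonymous graph by equality of
views~\cite{YK96} can be constructed in polynomially many moves~\cite{CDK10}. To
reach the exponent $4$ we prove that a Metropolis walk~\cite{NOSY10,Kos13}
separates any two different views within $O(n^2\log^3n)$ steps with constant
probability. The proof adapts the method of atoms for the connectivity of
transitive graphs~\cite{Mad71}; a related doubling of classes of views appears
in~\cite{Hen14}. We derandomize the walk as in~\cite{AKLLR79}, and discard
candidate maps by separating walks as in~\cite{CDDMW12}. Our halting test uses
the foldings of Stallings~\cite{Sta83}. It is a form of coset
enumeration~\cite{TC36}, and the map construction of~\cite{CGN16} makes similar
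identifications.

Borodin, Ruzzo and Tompa~\cite{BRT92} proved an $\Omega(n^4)$ bound for universal
traversal sequences by solving linear equations to hide an edge in a covering.
Pattanayak~\cite{Pat26} recently used this argument for rendezvous and for
adaptive exploration without binoculars. We use it too. Those results do not
imply Theorem~\ref{thm:lower}, whose hard graphs must be explorable, and with far
fewer than $n^4$ moves. Most of our construction serves to ensure this.

\section{Definitions and Notations}

\subsection{Graphs}

\parag{Walks and Traces}
A \emph{walk} is a sequence of vertices in which consecutive ones are adjacent.
A \emph{backtrack} is a subwalk $(u,v,u)$, and a walk without backtracks is
\emph{reduced}. The closed walks at $v_0$, up to insertion and deletion of
backtracks, form a finitely generated free group $\pi(G,v_0)$. The \emph{trace}
of a walk is the sequence of ports taken and labels seen along it. Two rooted
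graphs are \emph{equivalent} if the walks from their roots have the same traces,
that is, if the roots have the same view.

\parag{Coverings}
A graph homomorphism is an \emph{immersion} if it is injective on the edges at
each vertex, and a \emph{covering} if it is bijective on them. An immersion maps
reduced walks to reduced walks, and a walk has at most one lift from a given
vertex. Connected rooted coverings of $(G,v_0)$ correspond to subgroups of
$\pi(G,v_0)$. A \emph{folding} identifies two edges that leave the same vertex
and have the same image in $G$, together with their other ends. It does not
change the image of the fundamental group in $\pi(G,v_0)$. See~\cite{Sta83} for
these facts.

\subsection{Simplicial Complexes}

\parag{Lassos and the Universal Cover}
A \emph{lasso} is a closed walk $P\gamma P^{-1}$, where the \emph{tail} $P$ goes
from $v_0$ to a vertex $u$, and $\gamma$ is a closed walk at $u$ inside
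$B(u,r)$. The lassos generate a normal subgroup $\Lambda$ of $\pi(G,v_0)$. Let
$\Gu$ be the corresponding covering of $G$, and let $\FC$ be the class of graphs
for which $\Gu$ is finite.

For $r=1$, the group $\Lambda$ is generated by the lassos in which $\gamma$ is a
triangle. Hence $\Gu$ is the graph of the universal cover of the clique complex
of $G$, and $\FC$ is the class of~\cite{CGN15}. We call $G$ \emph{simply
connected} if its clique complex is, that is, if $\Lambda=\pi(G,v_0)$ for $r=1$.

\parag{Homotopy}
An \emph{elementary homotopy} inserts or deletes a backtrack, or exchanges
subwalks $(u,v,w)$ and $(u,w)$ where $uvw$ is a triangle. Such an exchange
multiplies a closed walk at $v_0$ by a lasso whose tail is the prefix ending at
$u$.

\parag{Certificates}
For a walk $W$ from $v_0$, let $U(W)\subseteq\Lambda$ be the subgroup generated
by the lassos whose tails are prefixes of $W$.

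\begin{mydef}
The walk $W$ is a \emph{certificate} if $U(W)=\Lambda$ and the lift of $W$ visits
all vertices of $\Gu$. We write $c(G,v_0)$ for the least length of a certificate,
or $\infty$ if there is none.
\end{mydef}

Clearly $c(G,v_0)\ge|V(\Gu)|-1\ge n-1$. If $\Gu$ is finite, then $\Lambda$ has
finite index, so finitely many lassos generate it. Going to the end of each of
their tails and back, and then touring $\Gu$, gives a certificate. Thus
$c(G,v_0)<\infty$ if and only if $G\in\FC$. The same walk shows that, if lassos
with tails $P_1,\dots,P_h$ generate $\pi(G,v_0)$, then
\begin{equation}\label{eq:tails}
  c(G,v_0)\le 2(n-1)+2\sum_i|P_i| .
\end{equation}

\section{Halting Criterion and First Lower Bound}

Let $W=(v_0,\dots,v_t)$ be a walk in $G$. We build a graph that records what the
agent knows after following $W$. Take disjoint copies $B_0,\dots,B_t$ of the
labels $\nu(v_0),\dots,\nu(v_t)$. For $i<t$, identify the copy of $v_{i+1}$ in
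$B_i$ with the centre of $B_{i+1}$. Then, as long as two edges leave one vertex
by the same port, fold them. Call the result $F(W)$, and let $x_i$ be the image
of the centre of $B_i$. The construction uses only the trace of $W$.

\begin{lem}\label{lem:fold}
The graph $F(W)$ is simple and connected, and $(x_0,\dots,x_t)$ is a walk in it
with the same trace as $W$. This walk visits all vertices of $F(W)$ if and only
if $W$ is a certificate.
\end{lem}

\begin{proof}
Write $F=F(W)$. The inclusions of the balls in $G$ give a port-preserving
homomorphism to $G$, which survives the foldings. The resulting map
$\varphi:F\to G$ is an immersion, so $F$ is simple because $G$ is. Before the
foldings, the image of the fundamental group is $U(W)$. Hence $\varphi$ maps
$\pi(F,x_0)$ onto $U(W)$.

The image $B_i'$ of $B_i$ in $F$ is mapped isomorphically onto $B(v_i,r)$. A
vertex of $B'_i$ at distance less than $r$ from $x_i$ has all its edges in
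$B_i'$, since $\varphi$ is an immersion. So $B_i'$ has the same vertices as the
ball of radius $r$ around $x_i$. An edge of $F$ between two of these vertices
maps to an edge of $B(v_i,r)$, so it lies in $B_i'$. Thus $\nu(x_i)=\nu(v_i)$.

Suppose that every vertex of $F$ is some $x_i$. Then $\varphi$ is a covering and
every lasso lifts to a closed walk. So $U(W)=\Lambda$, $F=\Gu$, and $W$ is a
certificate.

Conversely, let $W$ be a certificate. Then $\varphi$ lifts to a map
$\hat\varphi:F\to\Gu$. Suppose that $\hat\varphi(x)=\hat\varphi(x')$, and take
walks $P,P'$ from $x_0$ to $x,x'$. The closed walk $\varphi(P)\varphi(P')^{-1}$
lies in $\Lambda=U(W)$, so it equals $\varphi(R)$ in $\pi(G,v_0)$ for a closed
walk $R$ at $x_0$. The reductions of $P$ and $RP'$ have the same image in $G$.
They are therefore equal, and $x=x'$. So $\hat\varphi$ is injective on vertices.
As the $\hat\varphi(x_i)$ exhaust $V(\Gu)$, the $x_i$ exhaust $V(F)$.\qed
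\end{proof}

In particular, the agent can decide whether the walk it has followed is a
certificate. Also, equivalent rooted graphs have certificates with the same port
sequences.

\begin{thm}\label{thm:exact}
For every $r\ge1$ and every port numbering of $G$, the least number of moves with
which an Exploration algorithm halts on $(G,v_0)$ is $c(G,v_0)$.
\end{thm}

\begin{proof}
Suppose that an Exploration algorithm halts on $G$ after a walk $W$. By
Lemma~\ref{lem:fold}, when started at $x_0$ in $F(W)$ it halts after the walk
$(x_0,\dots,x_t)$. It must have visited all of $F(W)$, so $W$ is a certificate.
(If only standard numberings are allowed, fill the missing ports of $F(W)$ with
pendant vertices. These are at distance more than $r$ from all $x_i$.)

Conversely, fix the port sequence of a shortest certificate. The algorithm that
tries to follow it, halts if the resulting walk is a certificate, and otherwise
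never halts, is an Exploration algorithm.\qed
\end{proof}

\section{Exploration of $\FC$}

The agent does not know $G$, so it cannot compute a shortest certificate at once.
It first learns a graph equivalent to $G$, and then follows a shortest
certificate of that graph. It never knows that it has learnt the right graph, but
Lemma~\ref{lem:fold} prevents it from halting too early.

\subsection{Presentation of the Algorithm}

In the definition of tests and in their analysis, we replace each port by its
rank at its vertex. We write $d(x)$ for the degree of $x$, and $xp$ for the
neighbour of $x$ through port $p$. The \emph{entry port} of this move is the port
$q$ with $(xp)q=x$.

Let $G$ and $H$ be disjoint graphs. A colouring of $V(G)\cup V(H)$ is
\emph{admissible} if, whenever $x$ and $y$ have the same colour,
\begin{enumerate}
\item[(A1)] $d(x)=d(y)$, and
\item[(A2)] if $xp$ and $yp$ have the same colour, the two moves have the same
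entry port.
\end{enumerate}
The colouring by labels is admissible, and so is every refinement of it. We write
$x\equiv y$ if every port sequence shows the same colours from $x$ and from $y$.

An \emph{instruction} is a pair $(a,a')$ of integers. To execute it at $x$, the
agent moves to $x'=xp$, where $p=1+(a\bmod d(x))$. It stays there if
$a'\bmod(d(x)+d(x'))$ is less than $d(x)$, and returns to $x$ otherwise. A
\emph{test} is a sequence of instructions. It \emph{separates} $x$ and $y$ if its
executions from $x$ and $y$ see different sequences of colours.

The \emph{weight} of a graph is $n^2m$. Two graphs are \emph{similar} if they have
the same $\lceil\log_2n\rceil$ and the same $\lceil\log_2m\rceil$. Let $\tau_j$ be
the first shortest test, with integers in $[0,(2^{j+1})!)$, that has the following
property. For all similar graphs $G,H$ of weight at most $2^j$ and all admissible
colourings, it separates all $x\in V(G)$ and $y\in V(H)$ with $x\not\equiv y$.
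Proposition~\ref{prop:test} shows that $\tau_j$ exists. The property involves
finitely many cases, so the agent can find $\tau_j$ by exhaustive search.

\begin{algorithm}[t]
\caption{Almost optimal Exploration}\label{algo}
\For{$j=1,2,\dots$}{
  Execute $\tau_j$ and backtrack to the homebase\;\label{l:test}
  Let $\mathcal C$ be the set of rooted graphs of weight at most $2^j$, with ports
  not exceeding the largest port seen, on which $\tau_j$ has the observed trace\;
  \While{$\mathcal C$ contains two inequivalent graphs}{
    Follow a shortest port sequence that has different traces on them, and
    backtrack\;\label{l:sep}
    Remove from $\mathcal C$ the graphs that disagree with what was seen\;
  }
  \If{a graph of $\mathcal C$ has a certificate of length at most $2^jj^4$}{
    Follow the ports of a shortest certificate of that graph\;\label{l:cert}
    If this walk is a certificate then halt, otherwise backtrack\;
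  }
}
\end{algorithm}

The procedure is Algorithm~\ref{algo}. If a required port is missing at
line~\ref{l:sep} or~\ref{l:cert}, the agent ends the walk there. All local steps
are finite searches.

\subsection{Correctness of the Algorithm}

The main task is to bound the length of $\tau_j$. Fix $G$, $H$ and an admissible
colouring. Let $V=V(G)\cup V(H)$ and $N=|V|\ge4$. Let $D$ be the set of pairs
$(x,y)\in V(G)\times V(H)$ of the same colour with $x\not\equiv y$.

Let $f:D\to\mathbb R$ satisfy $\sum_Df^2=1$. Extend it to $V\times V$ by
$f(y,x)=f(x,y)$, and by zero elsewhere. Put
\[
 \varepsilon(x,p)^2=\sum_{y}\bigl(f(x,y)-f(xp,yp)\bigr)^2,\qquad
 \En=\sum_{x\in V}\sum_{p\le d(x)}\frac{\varepsilon(x,p)^2}{d(x)+d(xp)},
\]
where $y$ ranges over the vertices of the colour of $x$.

\begin{lem}\label{lem:energy}
We have $\En\ge 1/(10^4N^2\ln^2N)$.
\end{lem}

\begin{proof}
For $A\subseteq V$ let $\kappa(A)=\bigl(\sum_{x\in A,\,y\notin A}f(x,y)^2\bigr)^{1/2}$.
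Fix any $\theta>4\sqrt{N\En}$. We show that $\kappa$ changes little when a set is
moved along ports, and then use this to find a set of equivalent vertices with
small $\kappa$.

\medskip\noindent\textbf{Moving a set.}
Let $A$ be monochromatic. A \emph{step} from $A$ is a non-empty set $A'=Ap\cap C$,
where $Ap=\{xp:x\in A\}$ and $C$ is a colour class. By (A2), all these moves into
$A'$ have the same entry port $q$. We claim that
\begin{equation}\label{eq:step}
 \kappa(A')\le\kappa(A)+\Bigl(\sum_{x\in A'}\varepsilon(x,q)^2\Bigr)^{1/2}.
\end{equation}
Only pairs with $x\in A'$ and $y\in C\setminus A'$ contribute to $\kappa(A')$. For
such a pair, $xq\in A$. If $f(xq,yq)\ne0$, then $yq$ has the colour of $A$, so
$(yq)p=y$ by (A2). Hence $yq\notin A$, and $(xq,yq)$ determines $(x,y)$. It follows
that the sum of $f(xq,yq)^2$ over these pairs is at most $\kappa(A)^2$. The
triangle inequality gives~\eqref{eq:step}.

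A \emph{chain} is a sequence $A_0,\dots,A_\ell$ of successive steps such that, for
each $i<\ell$, all vertices of $A_i$ are at distance exactly $i$ from $A_0$. Let
$d_i$ be the degree of the vertices of $A_i$. Choose one vertex in each of
$A_0,\dots,A_{\ell-1}$. No vertex of $V$ is adjacent to more than three of them, so
$\sum_{i<\ell}d_i\le3N$ and $\sum_{i=1}^\ell(d_{i-1}+d_i)\le7N$. Let $e_i$ be the
error term of~\eqref{eq:step} for the step to $A_i$. Each vertex lies in at most two
sets of the chain, so $\sum_ie_i^2/(d_{i-1}+d_i)\le2\En$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:chain}
 \kappa(A_\ell)\le\kappa(A_0)+\sqrt{14N\En}\le\kappa(A_0)+\theta .
\end{equation}

The numbers $\kappa(\{x\})^2$ sum to $1$ over $V(G)$, and also over $V(H)$. The
singletons along a shortest path form a chain. Therefore
\begin{equation}\label{eq:single}
 \kappa(\{x\})\ge N^{-1/2}-\theta\qquad\text{for all }x\in V.
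\end{equation}

\medskip\noindent\textbf{A minimal set.}
Let $\eta=400\,\theta^2\ln N$. Among non-empty monochromatic sets, let $A$ minimize
\[ \Phi(A)=\kappa(A)^2+\eta\ln|A| . \]
A colour class has $\kappa=0$, so $\Phi(A)\le\eta\ln N$ and
$\kappa(A)\le20\,\theta\ln N$. Call \emph{image} the last set of a chain that
starts at $A$. By~\eqref{eq:chain}, every image $A'$ satisfies
\[
 \kappa(A')^2\le\kappa(A)^2+40\,\theta^2\ln N+\theta^2\le\kappa(A)^2+\eta/8 .
\]
By minimality, $|A'|>|A|/2$. So no set $A_{i-1}p$ used in a chain from $A$ has two
colours, since its smallest part would be an image. Such a set has a single entry
port, hence the same size as $A_{i-1}$. Thus all images have size $|A|$.

Two images $A',A''$ are equal or disjoint. Otherwise they have the same colour, and
$\beta=|A'\cap A''|/|A|$ lies in $(0,1)$. As $\kappa^2$ is the cut function of a
graph with non-negative weights, both
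\[
 \kappa(A'\setminus A'')^2+\kappa(A''\setminus A')^2
 \quad\text{and}\quad
 \kappa(A'\cap A'')^2+\kappa(A'\cup A'')^2
\]
are at most $\kappa(A')^2+\kappa(A'')^2\le2\kappa(A)^2+\eta/4$. If $\beta\ge1/2$,
one of the two differences has $\Phi\le\Phi(A)+\eta/8-\eta\ln2<\Phi(A)$. If
$\beta<1/2$, then $\beta(2-\beta)<3/4$, and
\[
 \Phi(A'\cap A'')+\Phi(A'\cup A'')\le2\Phi(A)+\eta/4-\eta\ln(4/3)<2\Phi(A).
\]
Both cases contradict the choice of $A$.

\medskip\noindent\textbf{The vertices of $A$ are equivalent.}
Call an image \emph{regular of depth $i$} if it ends a chain of $i$ steps and all its
vertices are at distance $i$ from $A$. If $A'$ is regular, then every $A'p$ is
monochromatic and is an image. Suppose that every vertex at distance at most $i$ from
$A$ lies in a regular image; this holds for $i=0$. Let $A'$ be regular of depth $i$.
If $A'p$ contains a vertex at distance at most $i$, it meets a regular image and so
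equals it. Otherwise it is regular of depth $i+1$. These sets $A'p$ cover all vertices
at distance $i+1$, so the induction continues.

Hence every port maps regular images to regular images. They are monochromatic, so all
vertices of $A$ are equivalent, and $f$ vanishes on $A\times A$. For $x\in A$,
\eqref{eq:single} now gives
\[ N^{-1/2}-\theta\le\kappa(\{x\})\le\kappa(A)\le20\,\theta\ln N . \]
So $\theta\ge1/(21\sqrt N\ln N)$. Letting $\theta$ tend to $4\sqrt{N\En}$ proves the
lemma.\qed
\end{proof}

\begin{prop}\label{prop:test}
The test $\tau_j$ exists and has $O(2^jj^3)$ instructions. It visits all vertices of
every graph of weight at most $2^j$, from every homebase.
\end{prop}

\begin{proof}
Choose $T$ instructions independently and uniformly. Fix $G,H$ of weight at most $2^j$
and an admissible colouring, and run the test from a pair of $D$ until different
colours are seen. By (A1), both executions make the same choices until then. At
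$(x,y)$, a port $p$ is chosen with probability $1/d(x)$. If $xp$ and $yp$ have
different colours, the process stops. Otherwise $(xp,yp)\in D$ by (A2), and the overall
probability of passing to this pair is $1/(d(x)+d(xp))$.

So the process has a symmetric, non-negative transition matrix $P$ on $D$. For a unit
vector $f$,
\[
 \langle f,(I-P)f\rangle
 =\frac12\sum_{(xp,yp)\in D}\frac{(f(x,y)-f(xp,yp))^2}{d(x)+d(xp)}
 +\sum_{(xp,yp)\notin D}\frac{f(x,y)^2}{d(x)}\ \ge\ \frac{\En}4 ,
\]
where the sums run over $(x,y)\in D$ and $p\le d(x)$. For the inequality, note that
equivalent pairs contribute nothing to $\En$. The norm of a symmetric non-negative
matrix is its largest eigenvalue. By Lemma~\ref{lem:energy}, the test fails to separate
the pair with probability at most
\begin{equation}\label{eq:fail}
 \sqrt{|D|}\,\|P\|^T\le N\exp\Bigl(-\frac{T}{4\cdot10^4N^2\ln^2N}\Bigr).
\end{equation}

The graphs of weight at most $2^j$ fall into $O(j^2)$ similarity classes. Take one
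class, and let $n_0,m_0$ be the common values of $n,m$ rounded up to powers of two. Then
$n_0^2m_0\le8\cdot2^j$ and $N\le2n_0$. Up to renaming, there are $\exp(O(m_0j))$ choices
of two rooted graphs in the class and a colouring. For $T=\lambda2^jj^3$, the
bound~\eqref{eq:fail} is $N\exp(-\Omega(\lambda m_0j))$. For a large constant $\lambda$,
the union bound over all cases and classes is less than $1$.

Finally, let $v$ be a vertex of a graph $G$ of weight at most $2^j$. Let $H$ be a copy
of $G$. Colour both by labels, but give a fresh colour to the copy of $v$. The homebase
and its copy are not equivalent, and a test can separate them only by visiting $v$.\qed
\end{proof}

\begin{thm}\label{thm:main}
For every $r\ge1$, Algorithm~\ref{algo} is an Exploration algorithm. On every $G\in\FC$,
for all ports and every homebase $v_0$, it halts after at most
\[ c+O\bigl(c/\log(c+1)+n^2m\log^4n\bigr) \]
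moves, where $c=c(G,v_0)$. The implied constant is absolute.
\end{thm}

\begin{proof}
The algorithm halts only after a certificate, and a certificate visits all vertices.

Consider phase $j$. After line~\ref{l:test}, similar members of $\mathcal C$ are
equivalent, so $\mathcal C$ has $O(j^2)$ equivalence classes. Each execution of
line~\ref{l:sep} removes at least one class. A shortest separating sequence repeats no
pair of vertices of the two graphs, so its length is at most $2^j$. Hence the phase
makes $O(2^jj^3)$ moves before line~\ref{l:cert}, and at most $2\cdot2^jj^4$ from that
line on.

Let $j_0$ be the least $j$ with $2^j\ge n^2m$. The phases before $j_0$ cost
$O(n^2m\log^4n)$ moves in total. In a phase $j\ge j_0$, the test visits all of $G$. So
$(G,v_0)$ belongs to $\mathcal C$, and it is never removed. At the end of the inner loop,
all members of $\mathcal C$ are equivalent to $(G,v_0)$.

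Let $j_1$ be the least $j\ge j_0$ with $2^jj^4\ge c$. Line~\ref{l:cert} is not executed in
phases $j_0,\dots,j_1-1$. In phase $j_1$ it makes exactly $c$ moves, and the agent halts.
The other moves of phases $j_0,\dots,j_1$ number $O(2^{j_1}j_1^3)$. If $j_1=j_0$, this is
$O(n^2m\log^3n)$. Otherwise $c=\Theta(2^{j_1}j_1^4)$, and it is $O(c/\log(c+1))$.\qed
\end{proof}

\begin{cor}\label{cor:planar}
Suppose that $G$ has a spanning tree $T$ and an ordering of the other edges in which each
edge forms a triangle with two edges that are earlier or in $T$. Then
Algorithm~\ref{algo} halts after $O(n^2m\log^4n)$ moves. In particular, it explores
planar triangulations in $O(n^3\log^4n)$ moves.
\end{cor}

\begin{proof}
Let $W$ be a depth-first tour of $T$. By induction along the ordering, $U(W)$ contains the
fundamental cycle of every edge outside $T$. So $U(W)=\pi(G,v_0)$ and $c\le2(n-1)$. In a
planar triangulation, the edges outside any spanning tree form a spanning tree of the dual
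graph. Removing its leaves one at a time gives the ordering.\qed
\end{proof}

\section{Complexity of the Exploration Problem}

We now show that the overhead in Theorem~\ref{thm:main} cannot be lowered to
$n^{4-\epsilon}$, even at the cost of a large factor on $c$. Throughout this section $r=1$.

\begin{thm}\label{thm:lower}
Let $s\ge2$ and $k=s^s$. There is a finite family $\mathcal H_s$ of rooted, simply
connected graphs with standard ports, all satisfying
\[ n=k^{1/2+o(1)}\quad\text{and}\quad c\le k^{1+o(1)}\qquad(s\to\infty), \]
on one of which any given deterministic algorithm needs at least $k^2$ moves to visit all
vertices.
\end{thm}

The members of $\mathcal H_s$ are three-sheeted coverings of one graph $M$, each modified
in one of $k$ hidden places. The coverings are indexed by linear forms on a space of
dimension $k$. This forces the agent to try each place $k$ times. An agent that knows the
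right place needs only $k^{1+o(1)}$ moves.

\subsection{A Presentation}

Fix vectors $e_1,\dots,e_{4s}\in\FF^s$ such that
\begin{equation}\label{eq:inter}
 \text{any two non-zero linear forms on $\FF^s$ are both non-zero on some $e_j$.}
\end{equation}
This is an intersecting code~\cite{CL85}. Random vectors fail with probability at most
$9^s(5/9)^{4s}<1$, so such vectors exist. By~\eqref{eq:inter}, the $e_j$ on which a given
non-zero form does not vanish span $\FF^s$.

Consider the grid $\{1,\dots,4s\}^d$. A \emph{line} is obtained by fixing all coordinates
but one. Given a multilinear form $\alpha$ on $(\FF^s)^d$, a point $(j_1,\dots,j_d)$ is
\emph{live} if $\alpha(e_{j_1},\dots,e_{j_d})\ne0$. Any two non-zero multilinear forms have
a common live point: choose $j_1,j_2,\dots$ in turn by~\eqref{eq:inter}, keeping both forms
non-zero.

\begin{lem}\label{lem:spread}
Let $\alpha\neq0$. Suppose that a set $P$ of points contains a live point, and contains
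every line $\ell$ that satisfies one of the following conditions:
\begin{enumerate}
\item[(R1)] $P\cap\ell$ contains a live point;
\item[(R2)] the vectors $e_j$, for $j$ the free coordinate of a point of $P\cap\ell$, span
$\FF^s$.
\end{enumerate}
Then $P$ is the whole grid.
\end{lem}

\begin{proof}
For $d=1$, apply (R1). For $d>1$, cut the grid into slices according to the last
coordinate, and call a slice live if it has a live point. By induction, $P$ contains every
slice in which it has a live point. So it contains some live slice. Any other live slice has
a live point in the same position as a live point of that one. By (R1) this point is in $P$,
and hence so is its slice. The $e_j$ indexed by live slices span $\FF^s$, as one sees on a
line in the last direction through a live point. So (R2) applies to all lines in the last
direction.\qed
\end{proof}

Take $d=s$ and $\VV=(\FF^s)^{\otimes s}$, a space of dimension $k$. We identify linear forms
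on $\VV$ with multilinear forms, and associate with a grid point the vector
$e_{j_1}\otimes\dots\otimes e_{j_s}$. The vectors of a line $\ell$ span a subspace $\VV_\ell$
of dimension at most $s$. Writing $\VV$ multiplicatively, let
\[
 \Gamma=\VV\rtimes\langle b\rangle,\quad b^2=1,\quad bvb=v^{-1}\ \ (v\in\VV),\qquad
 \Gamma_\ell=\VV_\ell\rtimes\langle b\rangle .
\]
Our \emph{letters} are the elements of the groups $\Gamma_\ell$, together with new symbols
$y_j,t_j$ for $1\le j\le k$. The identity, as a letter, is written $\iota$. Our
\emph{relations} are all equalities $xx'=x''$ that hold within one group $\Gamma_\ell$, and
\begin{equation}\label{eq:gadget}
 y_jy_j=y_j,\qquad t_jt_j=\iota,\qquad y_jt_j=b\qquad(1\le j\le k).
\end{equation}
Give $y_j$ the \emph{value} $1\in\Gamma$, give $t_j$ the value $b$, and let every other letter
be its own value. All relations hold for the values. There are $s(4s)^{s-1}$ lines, so the
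number $K$ of relations satisfies $k\le K\le ke^{O(s)}=k^{1+o(1)}$.

\subsection{A Graph with Few Vertices}

We realize the presentation by a graph on about $\sqrt K$ vertices. We use two classical
results. Behrend~\cite{Beh46} found subsets of $\{1,\dots,R\}$ of size $R^{1-o(1)}$ with no
three-term arithmetic progression. Bene\v s~\cite{Ben65} showed that every permutation of
$\{0,1\}^q$ is a product of $2q-1$ permutations, each of which changes at most one coordinate,
that coordinate being fixed for each factor.

The \emph{link} of a vertex $v$ is the graph formed by the edges $uw$ such that $uvw$ is a
triangle.

\begin{lem}\label{lem:realize}
There is a graph $M$ with $K^{1/2+o(1)}$ vertices and $O(K\log K)$ edges, each of which is
either \emph{blank} or oriented and marked with a letter, with the following properties.
\begin{enumerate}
\item[(a)] There is a blank spanning tree of depth $2$, rooted at a vertex $z$. The fundamental
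cycle of each blank edge contracts by $O(1)$ elementary homotopies that use only blank triangles.
\item[(b)] Each triangle is blank, or is a \emph{copy triangle} or a \emph{relation triangle}. A
copy triangle has one blank edge, and two edges with the same letter that share their origin or
share their end. A relation triangle has edges $u\to v$, $v\to w$, $u\to w$ marked $x,x',x''$,
where $xx'=x''$ is a relation. Each relation has one relation triangle.
\item[(c)] Two edges with the same letter are joined by a sequence of $O(\log^2K)$ copy triangles,
in which consecutive triangles share a marked edge. Each $y_j$ and each $t_j$ marks $O(\log K)$
edges.
\item[(d)] The union of the non-blank triangles has a homomorphism to a graph $Q$ whose links are
forests. Distinct triangles on the same marked edge have distinct images.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Relations.} We use the construction of Ruzsa and Szemer\'edi~\cite{RS78}. Take
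$R=K^{1/2+o(1)}$ and a progression-free set $Z\subseteq\{1,\dots,R\}$ with $R|Z|\ge K$. Let $h$ be
least with $2^h>3R$. A \emph{column} is a copy of $\{0,\dots,2^h-1\}$, also viewed as $\{0,1\}^h$.
On three columns $A,B,C$, consider the triangles $(a,a+g,a+2g)$ with $1\le a\le R$ and $g\in Z$.
They are edge-disjoint. They form no other triangle, since one would give $g_1+g_2=2g_3$ in $Z$.
Keep $K$ of them and mark each with one relation, orienting edges from $A$ to $B$, from $B$ to $C$
and from $A$ to $C$. Call these $3K$ edges \emph{occurrences}.

A \emph{frame} is an ordered pair of columns. An edge from its first column to its second has a
\emph{position} in $\{0,1\}^{2h}$. The occurrences lie in the three \emph{main frames} $(A,B)$,
$(B,C)$ and $(A,C)$.

\medskip\noindent\textbf{Copies.} Arrange the occurrences of each letter in a binary tree of depth
$O(\log K)$. Sort the parent--child pairs of all these trees into $18$ groups, according to the
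frame of the parent, the frame of the child, and whether the child is the first or the second. In
each group, the map from parent positions to child positions is a partial injection. Extend it to a
permutation and factor it into $4h-1$ stages by the theorem of Bene\v s.

For each group, let $F_0$ be the frame of the parents and $F_{4h-1}$ that of the children. Create
frames $F_1,\dots,F_{4h-2}$, and \emph{switch frames} $F_i^0,F_i^1$ for $1\le i\le4h-1$, each with
two fresh columns. Create \emph{connections} $F_{i-1}\to F_i^\sigma\to F_i$ for $\sigma=0,1$. A
connection $(X,Y)\to(X',Y')$ consists of blank perfect matchings between $X$ and $X'$ and between $Y$
and $Y'$. These are identity matchings, except that $F_i^1\to F_i$ flips the coordinate of stage $i$.

Each pair of the group sends a token from the parent to the child. The token passes through $F_i^1$
if stage $i$ changes its position, and through $F_i^0$ otherwise. Distinct tokens of the group have
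distinct positions in every frame. When a token crosses a connection from $(u,v)$ to $(u',v')$, we
put in the edges $u\to v'$ and $u'\to v'$, marked with its letter; at the last connection,
$u'\to v'$ is the child itself. This creates the copy triangles $uvv'$ and $uu'v'$, and proves (c).

\medskip\noindent\textbf{Triangles.} Let $Q$ have the columns as vertices. It has an edge $XY$ for
each frame $(X,Y)$, and edges $XX',YY',XY'$ for each connection $(X,Y)\to(X',Y')$. The graph built so
far maps to $Q$. Every connection joins a switch frame to a frame of another kind, and a switch frame
is connected to at most one main frame. Hence the triangles of $Q$ are $ABC$ and the two triangles
$XYY'$, $XX'Y'$ of each connection.

A triangle above $XYY'$ or $XX'Y'$ contains an edge from $X$ to $Y'$. This edge belongs to one token,
and with the matchings it determines the triangle. So the triangle is one of the copy triangles
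above. Also, a marked edge lies in at most one triangle above a given triangle of $Q$, either because
of the matchings or by edge-disjointness.

Consider the link of a column in $Q$. Each connection at a frame containing this column contributes a
path. The path starts at the other column of that frame and continues in the frame at the other end
of the connection. These paths are disjoint apart from their starting points. For $A$, $B$ or $C$
there is one more edge, which joins the two possible starting points. So all links are forests, which
proves (d).

\medskip\noindent\textbf{The apex.} For each vertex $v$, add a twin $v^*$. Join it by blank edges to
$v$, to the blank neighbours of $v$, and to their twins. Join a new vertex $z$ to all twins by blank
edges. The paths $(z,v^*,v)$ form the tree in (a), and each blank edge is pushed onto it through at
most three blank triangles. The ends of a marked edge had no common blank neighbour, so they have no
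common twin neighbour. Hence all new triangles are blank, and (b) holds. Finally, there are $O(h)$
columns, and each token creates $O(h)$ edges.\qed
\end{proof}

\subsection{The Hard Graphs}

Fix standard ports on $M$. A non-zero linear form $\alpha$ on $\VV$ defines a right action of $\Gamma$
on $\FF$, by $i\cdot v=i+\alpha(v)$ and $i\cdot b=-i$. Let $M_\alpha$ be the covering of $M$ with
vertex set $V(M)\times\FF$ in which blank edges stay in their \emph{sheet} $i$, and an edge $u\to v$
with a letter of value $g$ joins $(u,i)$ to $(v,i\cdot g)$. Ports and letters are lifted. By (b), all
triangles lift to triangles, so every vertex has the same label as its projection.

Fix $j\le k$. Let $S$ be the set of edges marked $y_j$ or $t_j$ in sheet $0$, which is fixed by both
values. By (b) and~\eqref{eq:gadget},
\begin{equation}\label{eq:stop}
 \text{no triangle of $M_\alpha$ has exactly one edge in $S$.}
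\end{equation}
A \emph{dart} is an ordered pair $(u,v)$ with $uv\in S$. Let $uvw$ be a triangle with $uv\in S$. If
$uw\in S$, we call $(u,v),(u,w)$ a \emph{corner pair}. Otherwise $wv\in S$, and we call $(u,v),(w,v)$
a \emph{side pair} along $uw$. Let $[u,v]$ be the class of $(u,v)$ under the equivalence relation
generated by the side pairs.

Define a simple graph $G_{\alpha,j}$ as follows. Delete $S$ from $M_\alpha$; the vertices and edges
that remain are called \emph{old}. Add each class as a vertex. Join $u$ to $[u,v]$ for each dart, and
join $[u,v]$ to $[u,w]$ for each corner pair. The map $\rho$ that fixes old vertices and sends $[u,v]$
to $v$ is a homomorphism to $M_\alpha$, and we pull the ports back along it. Then fill the unused
ports of the classes with pendant vertices, and join one more vertex $\omega$ to all classes through
new ports. The homebase is $(z,1)$. Let $\mathcal H_s$ be the family of all graphs $G_{\alpha,j}$.

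There are $O(\log K)$ classes, so these graphs have $k^{1/2+o(1)}$ vertices and $k^{1+o(1)}$ edges.

\begin{lem}\label{lem:labels}
The ports of $G_{\alpha,j}$ form a standard numbering, and each old vertex has the same label as in
$M_\alpha$.
\end{lem}

\begin{proof}
We must check that $\rho$ is injective on neighbourhoods. This is clear at old vertices. Consider a
class $\xi$ with $\rho(\xi)=v$. Form an auxiliary graph on the vertices $u$ with $(u,v)\in\xi$, with an
edge for each side pair. Attach to $u$ a leaf for each corner pair $(u,v),(u,w)$. This graph is
connected. Map each $u$ to its image in $Q$, and each leaf to the image of the corresponding $w$. This
is a homomorphism to the link of the image of $v$. The edges at $u$ correspond to distinct triangles on
the marked edge $uv$, so by (d) it is an immersion. An immersion of a connected graph into a forest is
injective. Thus the neighbours $u$ and $[u,w]$ of $\xi$ have distinct images in $Q$, and so also under
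$\rho$.

Now let $u$ be old. The map $\rho$ is a bijection from its neighbours to its neighbours in $M_\alpha$.
It remains to see that each triangle $uvw$ of $M_\alpha$ lifts at $u$. If $uv,uw\notin S$, then
$vw\notin S$ by~\eqref{eq:stop}, and the triangle is old. If both are in $S$, then $[u,v]$ is adjacent
to $[u,w]$. If only $uv$ is in $S$, then $[u,v]=[w,v]$ is adjacent to $w$.\qed
\end{proof}

\begin{prop}\label{prop:hard}
For every deterministic algorithm there are $\alpha$ and $j$ such that the agent does not visit
$\omega$ in $G_{\alpha,j}$ during its first $k^2-1$ moves.
\end{prop}

\begin{proof}
Run the algorithm on $M$ from $z$, for $k^2-1$ moves or until it stops moving. For some $j$, it makes
fewer than $k$ traversals of edges marked $y_j$ or $t_j$. Just before each of them, take the product of
the values read so far, inverting those of edges traversed backwards. Write it as $vb^e$ with
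$v\in\VV$. Since $\dim\VV=k$, some $\alpha\ne0$ vanishes on all these vectors $v$.

In $M_\alpha$, starting from $(z,1)$, the agent takes the same ports. Before each of these traversals it
is in sheet $1\cdot vb^e=\pm1$, so it never uses an edge of $S$. By Lemma~\ref{lem:labels}, its execution
in $G_{\alpha,j}$ is the same, and it visits only old vertices.\qed
\end{proof}

It remains to find a short certificate. The main point is that commuting live letters pass information
to each other, as they do in the kernels studied by Bestvina and Brady~\cite{BB97}.

\begin{prop}\label{prop:easy}
Each $G=G_{\alpha,j}$ is connected and simply connected, and satisfies $c\le k^{1+o(1)}$.
\end{prop}

\begin{proof}
For walks in $G$ of length $s^{O(1)}$, write $\gamma\approx\gamma'$ if $s^{O(1)}$ elementary homotopies
turn one into the other, and $\gamma\approx1$ if $\gamma'$ has length zero. Note that $\log K=s^{O(1)}$.
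Each relation $\approx$ below is derived from $s^{O(1)}$ earlier ones, with a bounded depth of nesting, so
all exponents are absolute.

Fix one edge of $M$ for each letter $x$. Let $\langle i,x\rangle$ be the walk from $(z,i)$ that follows
the blank tree to the lift of this edge, crosses it, and follows the blank tree to $(z,i\cdot x)$. It is
defined unless $i=0$ and $x\in\{y_j,t_j\}$. For a word $w$, define $\langle i,w\rangle$ by concatenation.

Complete an old edge by the blank tree paths at its two ends. By (a) and (c), the resulting walk is
$\approx1$ if the edge is blank, and $\approx\langle i,x\rangle$ if it is marked $x$ and starts in sheet
$i$. By (b), each relation gives $\langle i,xx'\rangle\approx\langle i,x''\rangle$ whenever these walks
are defined. In particular $\langle i,\iota\rangle\approx1$, and
\begin{equation}\label{eq:local}
 \langle i,w\rangle\approx\langle i,w'\rangle\quad
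 \text{for words of length $O(s)$ over one $\Gamma_\ell$ with equal values.}
\end{equation}

\medskip\noindent\textbf{Step 1: $\langle0,b\rangle\approx1$.}
For a dart $\delta=(u,v)$, let $P_\delta$ be the walk $(\omega,[u,v],u)$ followed by the blank tree path
to $(z,0)$. A corner pair $\delta,\delta'$ satisfies $P_\delta\approx P_{\delta'}$, because the two
classes form triangles with $\omega$ and with $u$. The same holds for a side pair along a blank edge. For
a side pair along an edge marked $b$, taken in the suitable order, we get
$P_\delta\langle0,b\rangle\approx P_{\delta'}$.

There are four types of darts: $y^+,y^-,t^+,t^-$, according to the letter and to whether the dart follows
the orientation. In a copy triangle, two darts of the same type form a corner pair or a side pair along
the blank edge. By (c), darts of the same type therefore satisfy $P_\delta\approx P_{\delta'}$. The middle
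vertices of the three relation triangles of~\eqref{eq:gadget} give corner pairs of types $(y^-,y^+)$,
$(t^-,t^+)$ and $(y^-,t^+)$. Hence
\begin{equation}\label{eq:darts}
 P_\delta\approx P_{\delta'}\quad\text{for all darts }\delta,\delta'.
\end{equation}
The triangle of $y_jt_j=b$ also has a side pair along its edge marked $b$. So $\langle0,b\rangle\approx1$.

\medskip\noindent\textbf{Step 2: if $\alpha$ is non-zero on $\VV_\ell$, then $\langle i,v\rangle\approx1$
for all $i$ and all $v\in\VV_\ell\cap\ker\alpha$.}
Let $u=v^{-1}$, so that $uu=v$ and $bubu=1$. Both $u$ and $b$ fix sheet $0$. By Step~1
and~\eqref{eq:local},
\[
 \langle0,v\rangle\approx\langle0,uu\rangle\approx\langle0,bubu\rangle\approx1 .
\]
For any $i$, take $a\in\VV_\ell$ with $\alpha(a)=i$. As $av=va$, we have
$\langle0,a\rangle\langle i,v\rangle\approx\langle0,v\rangle\langle0,a\rangle\approx\langle0,a\rangle$. So
$\langle i,v\rangle\approx1$.

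\medskip\noindent\textbf{Step 3: generating $\pi(G,(z,1))$.}
Let $a$ be the vector of a live grid point. Form a spanning tree $T$ of $G$ from the three blank trees,
two of the three lifts of the fixed edge marked $a$, the edges at $\omega$, the pendant edges, and the edge
from $u$ to $[u,v]$ for one dart $\delta_0=(u,v)$. It has depth $O(1)$.

We build up a set of lassos. A walk is \emph{settled} if, after completing it by the paths of $T$ from the
homebase to its ends, it lies in the subgroup generated by this set. Walks in $T$ are settled, and so are
products and inverses of settled walks. If $\gamma\approx\gamma'$ and $\gamma'$ is settled, we can settle
$\gamma$ by adding $s^{O(1)}$ lassos with tails of length $s^{O(1)}$. We use this operation at most once for
each walk $\langle i,x\rangle$ and once for each edge. Call a letter $x$ settled if all defined walks
$\langle i,x\rangle$ are.

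Two of the walks $\langle i,a\rangle$ lie in $T$, and $a^3=1$ settles the third. Next, there are two ways to
settle all of a space $\VV_\ell$. Suppose that it contains a settled $v$ with $\alpha(v)\ne0$. Each of its
elements is $v^eu$ with $0\le e\le2$ and $u\in\VV_\ell\cap\ker\alpha$, so Step~2 and~\eqref{eq:local} settle
it. Suppose instead that settled letters span $\VV_\ell$. Then each of its elements is a product of at most
$2s$ of them, and~\eqref{eq:local} settles it. These are the rules (R1) and (R2). By Lemma~\ref{lem:spread},
applying them as long as possible settles the vectors of all grid points, and hence all spaces $\VV_\ell$.

Step~1 settles $\langle0,b\rangle$. The equality $aba=b$ then settles $\langle\alpha(a),b\rangle$, and the same
equality for $a^{-1}$ settles $\langle-\alpha(a),b\rangle$. Now all letters $vb$ can be settled. For every
index $j'$, the relations~\eqref{eq:gadget} give $\langle i,y_{j'}\rangle\approx1$ and
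$\langle i,t_{j'}\rangle\approx\langle i,b\rangle$ wherever these walks are defined. This settles all letters,
and then all old edges.

The edge from $u$ to $[u,v]$ is settled by~\eqref{eq:darts}, since $P_{\delta_0}$ and the rest of $P_{(u,v)}$
lie in $T$. An edge between two classes is settled by its triangle with $\omega$.

All edges are now settled, so our lassos generate $\pi(G,(z,1))$ and $G$ is simply connected. Their tails have
total length $k^{1+o(1)}s^{O(1)}=k^{1+o(1)}$. We conclude by~\eqref{eq:tails}.\qed
\end{proof}

Propositions~\ref{prop:hard} and~\ref{prop:easy} prove Theorem~\ref{thm:lower}. In particular, for no
$\epsilon>0$ does a universal algorithm halt within $O(c^{2-\epsilon}+n^{4-\epsilon})$ moves.

\begin{cor}\label{cor:threshold}
Let $r=1$. For $\gamma>4$, a family is explorable in $O(n^\gamma)$ moves if and only if
$c(G,v_0)=O(n^\gamma)$ for all its members and homebases. For each $1\le\gamma<4$, there is a family with
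$c=O(n^\gamma)$ that is not explorable in $O(n^\gamma)$ moves. For $\gamma=1$ there is one that requires
$n^{2-o(1)}$ moves.
\end{cor}

\begin{proof}
The first claim follows from Theorems~\ref{thm:exact} and~\ref{thm:main}. For the others, let
$c_s=k^{1+o(1)}$ be an upper bound for $c$ on $\mathcal H_s$ with $c_s\ge k$. In each member, attach to $\omega$
a path with $\lceil c_s^{1/\gamma}\rceil$ new vertices. Now $c\le c_s+O(n)=O(n^\gamma)$ from every homebase,
and $n^\gamma=k^{\max(1,\gamma/2)+o(1)}=o(k^2)$. The labels of old vertices have not changed, so
Proposition~\ref{prop:hard} still applies. Take the union of these families over all $s$.\qed
\end{proof}

\section{Conclusion}

The cost of exploring a given graph with binoculars is the length $c$ of its shortest certificate. One
algorithm achieves this cost on all explorable graphs, up to a factor $1+o(1)$ and an additive term
$O(n^4\log^4n)$. For range one, the exponent $4$ cannot be lowered. This describes the families explorable in
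polynomial time, and those explorable in $O(n^\gamma)$ moves for each $\gamma>4$.

We do not characterize the families explorable in linear time. Corollary~\ref{cor:threshold} shows that no
condition on the growth of $c$ alone can do so. If the cost of a universal algorithm is expressed in terms of
$c$ only, our results place the best exponent between $2$ and $4$. The lower bound is proved for deterministic
agents and range one; the optimal overhead for randomized agents, for larger ranges, and for graphs of bounded
degree remains open. Finally, Algorithm~\ref{algo} saves moves by using exhaustive search, and we make no claim
about the efficiency of its local computations.

\end{document}
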